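\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{statement}[thm]{Statement}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Var}{\operatorname{Var}}

\title{Isomorphism of K3 surfaces from Verra threefolds}
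\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapustka, Kapustka and Moschetti state that the two K3 surfaces of a very
general Verra fourfold in any $18$-dimensional family with trivial Brauer
classes are not isomorphic. We give a short proof of this for polarized
surfaces. For unpolarized surfaces we show that the statement is false, and we
replace it by an exact criterion. The examples predicted by Kuznetsov and
Shinder still exist, in infinitely many families.
\end{abstract}
\maketitle

\section{Introduction}

Complex varieties can be compared through their derived categories, or through
their classes in the Grothendieck ring $K_0(\Var/\bC)$, which records them up to
cutting and pasting. Write $\bL$ for the class of the affine line.

\begin{defn}
Smooth projective varieties $X$ and $Y$ are $\bD$-equivalent when
$\bD^b(X)\simeq\bD^b(Y)$, and $\bL$-equivalent when some power of $\bL$
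annihilates $[X]-[Y]$.
\end{defn}

Kuznetsov and Shinder conjectured that the first relation implies the second for
simply connected varieties \cite[Conjecture 1.6]{KS}. Non-isomorphic K3 surfaces
satisfying both relations were found in degrees $8$ and $2$ in \cite{KS}, and in
degree $12$ in \cite{HL,IMOU}. The following varieties were proposed in
\cite[Section 2.6.2]{KS} as a further source.

\begin{defn}
Let $V_3\subset\bP^2\times\bP^2$ be a smooth divisor of bidegree $(2,2)$. The
double cover $V_4$ of $\bP^2\times\bP^2$ with branch locus $V_3$ is called a
Verra fourfold.
\end{defn}

Each projection $p_i\colon V_4\to\bP^2$ is a quadric surface fibration with a
sextic discriminant curve $C_i$. When $C_i$ is smooth, the double plane branched
along it is a polarized K3 surface $(S_i,H_i)$ of degree $2$, carrying a Brauer
class $\beta_i$. If $\beta_1=\beta_2=0$, then $([S_1]-[S_2])\bL=0$ by
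\cite[Section 2.6.2]{KS}, and it was asked there whether $S_1$ and $S_2$ can be
non-isomorphic. The main theorem of G.~Kapustka, M.~Kapustka and Moschetti gives
the following answer.

\begin{statement}[{\cite[Theorem 3.5, Corollary 3.6]{KKM}}]\label{st:KKM}
In every irreducible $18$-dimensional family of Verra fourfolds with
$\beta_1=\beta_2=0$, a very general member has $S_1\not\cong S_2$.
\end{statement}

The purpose of this paper is to treat this statement by simpler means. It cannot
be proved as it stands, because \emph{Statement \ref{st:KKM} is false}. It fails
for the family constructed in \cite[Section 4]{KKM}, where we write down an
isomorphism $S_1\cong S_2$ in Proposition \ref{prop:counter}. We know of no
earlier correction.

Our main result, Theorem \ref{thm:main}, keeps the hypotheses of Statement
\ref{st:KKM} and determines what happens for a very general member.
\begin{itemize}
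\item The \emph{polarized} surfaces $(S_1,H_1)$ and $(S_2,H_2)$ are never
isomorphic.
\item Both Picard lattices are $\langle2\rangle\oplus\langle-2n\rangle$ for some
$n$, and $S_1\cong S_2$ if and only if $a^2-nb^2=\pm2$ has an integer solution.
\end{itemize}
We also show that the equation has no solution for infinitely many families. So
the answer to the question of Kuznetsov and Shinder remains positive.

The proof realizes $H^2(S_1,\bZ)$ and $H^2(S_2,\bZ)$ as two subgroups of index
two in a single quotient of $H^4(V_4,\bZ)$, and compares them by a parity
computation. Its one deep ingredient is the Torelli theorem for K3 surfaces. The
hyperk\"ahler fourfolds, moduli of twisted sheaves, counts of Fourier--Mukai
partners, degenerations and computer calculations of \cite{KKM} are not needed.

Several ideas come from earlier work. The cohomology of a quadric fibration was
compared with that of its double plane by Voisin \cite{Voi} and Laszlo
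\cite{Las}. Proposition \ref{prop:lattice} is a variant of their results, proved
by a calculation in the style of Beauville and Donagi \cite{BD}. The two
overlattices attached to a Verra fourfold go back to van Geemen
\cite[Section 9.8]{vG}, and the possibility of working in $H^4(V_4,\bZ)$ is
pointed out in \cite[Section 3.1]{KKM}. For recent studies of this lattice see
\cite{JMM,GvG,Sta}. Our criterion and its arithmetic are modelled on those of
Madonna and Nikulin \cite{MN} for K3 surfaces of degrees $8$ and $2$.

\medskip

\textbf{Plan of the paper.} Section \ref{sec:background} collects standard
facts. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section
\ref{sec:families} shows that both outcomes of the criterion occur. Section
\ref{sec:comparison} locates the gap in \cite{KKM} and computes $n$ for some
known families.

\section{Background and notations}\label{sec:background}

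All varieties are complex. A Hodge class is always an integral one.
\medskip

\textbf{K3 surfaces.} The transcendental lattice of a projective K3 surface $S$
is $T_S=\Pic(S)^\perp\subset H^2(S,\bZ)$. By the Torelli theorem, two K3 surfaces
are isomorphic if and only if their lattices $H^2$ are Hodge isometric. For
polarized surfaces the same holds with isometries that match the polarizations,
and the period map embeds the moduli space as an open subset of an arithmetic
quotient of the $19$-dimensional period domain \cite[Chapters 6 and 7]{Huy}.
\medskip

\textbf{Verra fourfolds.} We write $V_4$ as $w^2=F(x,y)$, where
$F(x,y)=y^tQ(x)y$ and $Q$ is a symmetric $3\times3$ matrix of quadratic forms in
$x$. Then $C_1=\{\det Q=0\}$. The differential of $\det Q$ vanishes where $Q$
has rank at most $1$. At a point of rank $2$ with kernel vector $k$, it is a
non-zero multiple of $k^t\,dQ\,k$. The singular points of $V_3$ are the pairs
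$(x,k)$ with $Q(x)k=0$ and $k^t\,dQ\,k=0$. Hence
\begin{equation}\label{eq:smooth}
C_1\text{ is a smooth sextic}\iff
V_3\text{ is smooth and }\operatorname{rk}Q(x)\ge2\text{ for all }x.
\end{equation}
Let $\cU\subset\bC^{36}$ be the open set of forms $F$ for which both $C_i$ are
smooth sextics, so that the $S_i$ are K3 surfaces. From now on we take
$F\in\cU$.

We recall the usual description of the singular conics of $V_3\to\bP^2$, see
\cite{Be77}. Let $\sK\subset\sO_{C_1}^3$ be the kernel line bundle of $Q$ and put
$\eta=\sK(2)$. The discriminant of the induced form on $\sO_{C_1}^3/\sK$
trivializes $\eta^{2}$. Its square roots distinguish the two lines of a singular
conic, so these lines are parametrized by the \'etale double cover
$\widetilde C_1\to C_1$ defined by $\eta$. Since $Q$ is symmetric, its cokernel
is $\sK^{-1}\cong\eta(2)$:
\begin{equation}\label{eq:resolution}
0\to\sO_{\bP^2}(-2)^3\xrightarrow{\;Q\;}\sO_{\bP^2}^3\to\eta(2)\to0.
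\end{equation}
In particular $H^0(C_1,\eta(1))=0$.
\medskip

\textbf{Lines and Brauer classes.} The fibres of $p_i$ are smooth quadrics away
from $C_i$ and cones of rank $3$ over $C_i$. The variety $G_i$ of lines in these
fibres is a smooth $\bP^1$-fibration over $S_i$, whose fibres are the rulings
\cite[Section 3]{HVV}. By definition $\beta_i$ is its Brauer class. Thus
$\beta_i=0$ if and only if $G_i$ carries a line bundle of odd degree on the
fibres.
\medskip

\textbf{Families.} A family is an irreducible subvariety $\cV\subset\cU$. As in
\cite{KKM}, its dimension means its number of moduli, that is, we count forms up
to linear changes of $x$ and of $y$. The next two lemmas are well known; for the
first see \cite{Be00} or \cite[Section 5]{Sta}.

\begin{lem}\label{lem:finite}
Each fibre of $\det Q\colon\cU\to H^0(\sO_{\bP^2}(6))=\bC^{28}$ is a finite union
of orbits of $\mathrm{SL}_3$ acting on $y$. Hence this map is dominant, and the
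dimension of a family is the number of moduli of its surfaces $(S_1,H_1)$.
\end{lem}

\begin{proof}
There are finitely many choices of $\eta$ on a given sextic. If $Q$ and $Q'$ have
the same determinant and the same $\eta$, then $Q'=AQB$ with
$A,B\in\mathrm{GL}_3(\bC)$ by \eqref{eq:resolution}. Replacing $Q$ by $B^tQB$ we
may assume $B=1$, and then $AQ=QA^t$ by symmetry. A square root $P$ of $A$ which
is a polynomial in $A$ satisfies $Q'=PQP^t$. So the original matrices are
congruent, by a matrix of determinant $\pm1$, whose sign we are free to change.
Dominance follows from $36-8=28$.
\end{proof}

\begin{lem}\label{lem:general}
Suppose that $S_1$ has Picard rank at least $2$ throughout an $18$-dimensional
family. For a very general member the rank is $2$, and the only Hodge isometries
of $T_{S_1}$ are $\pm1$.
\end{lem}

\begin{proof}
Trivialize $H^2(S_1,\bZ)$ over a small ball in the smooth locus of the family.
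By countability, a fixed non-zero class $v\perp H_1$ is orthogonal to all the
periods. Put $T=\langle H_1,v\rangle^\perp$. The periods cover an open subset of
the smooth $18$-dimensional quadric in $\bP(T_\bC)$, so no proper subspace of
$T_\bC$ contains them all. A very general period therefore avoids the rational
hyperplanes and the eigenspaces of the isometries $g\neq\pm1$ of $T$, which are
countable in number.
\end{proof}

\section{The K3 surfaces in the cohomology of a Verra fourfold}\label{sec:main}

Let $h_i=p_i^*c_1(\sO(1))$. In $H^4(V_4,\bZ)$ consider
\[
M=\langle h_1^2,\,h_1h_2,\,h_2^2\rangle,\qquad L=M^\perp .
\]
Since $h_i^3=0$ and $h_1^2h_2^2=2$, the discriminant of $M$ is $8$; we take all
discriminants in absolute value. The degrees of a class
$\gamma\in H^4(V_4,\bZ)$ are
\[
d_0(\gamma)=\gamma\cdot h_1h_2,\qquad d_1(\gamma)=\gamma\cdot h_1^2,\qquad
d_2(\gamma)=\gamma\cdot h_2^2 .
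\]
We start with a form of the Lefschetz theorem. The primitivity of $M$ is also
proved in \cite{JMM,GvG,Sta}.

\begin{lem}\label{lem:lefschetz}
The group $H^2(V_4,\bZ)$ is generated by $h_1,h_2$. The group $H^4(V_4,\bZ)$ is
free of rank $24$, and $M$ is primitive in it.
\end{lem}

\begin{proof}
Let $f\colon V_4\to\bP^2\times\bP^2$ be the double cover. The cokernel of
$\bZ\to f_*\bZ$ is the extension by zero of a rank one local system $\sL$ on the
complement $W$ of $V_3$. As $W$ is smooth and affine, it is homotopy equivalent
to a CW complex of dimension at most $4$. So $H^k_c(W,\sL)\cong H_{8-k}(W,\sL)$
is zero for $k\le3$ and torsion free for $k=4$. Hence $f^*$ is bijective in
degrees $k\le3$, and injective with torsion free cokernel in degree $4$. The
fibration $p_1$ gives the Euler number $4\chi(\bP^2)-\chi(C_1)=30$, so $b_4=24$.
\end{proof}

Since $H^4(V_4,\bZ)$ is unimodular, it follows that $L$ has rank $21$ and
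discriminant $8$, and that $(d_0,d_1,d_2)\colon H^4(V_4,\bZ)\to\bZ^3$ is onto.
This map has kernel $L$ and sends $M$ onto $2\bZ^3$.

We will work in the free abelian group
\[
\Gamma=H^4(V_4,\bZ)/\langle h_1^2,h_2^2\rangle ,
\]
with its Hodge structure twisted to weight $2$. Writing $d_j=d_j(\gamma)$ and
$d_j'=d_j(\gamma')$, set
\begin{equation}\label{eq:form}
(\gamma,\gamma')=d_0d_0'+\tfrac12(d_1d_2'+d_2d_1')-\gamma\cdot\gamma' .
\end{equation}
This vanishes for $\gamma=h_i^2$, so it defines a form on $\Gamma$. The class $H$
of $h_1h_2$ is primitive in $\Gamma$ and satisfies $(H,\gamma)=d_0(\gamma)$ and
$(H,H)=2$. On $L\subset\Gamma$ the form is minus the intersection form. The
parities of the three degrees are defined on $\Gamma$, and they give
\begin{equation}\label{eq:index}
\Gamma/(\bZ H\oplus L)\cong(\bZ/2)^3 .
\end{equation}
For $i=1,2$ put
\[
\Lambda_i=\{\gamma\in\Gamma : d_i(\gamma)\text{ is even}\}.
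\]

\begin{prop}\label{prop:lattice}
There is a Hodge isometry $\Lambda_i\cong H^2(S_i,\bZ)$ sending $H$ to $H_i$.
Moreover, $\beta_i=0$ if and only if $\Gamma$ contains a Hodge class with $d_i$
odd.
\end{prop}

\begin{proof}
By symmetry we take $i=1$. Let $I$ be the universal line over $G_1$, with its maps
\[
V_4\xleftarrow{\;e\;}I\xrightarrow{\;\nu\;}G_1\xrightarrow{\;\pi\;}S_1 ,
\]
and put $r=\pi\nu$ and $\xi=e^*h_2$. The map $e$ has degree $2$, and it
identifies a general fibre of $r$ with a fibre of $p_1$. So $\xi$ has degree $1$
on the fibres of $\nu$, and $\xi^2$ has degree $2$ on the fibres of $r$. Also
$e^*h_1=r^*H_1$.

Consider $\alpha=\nu_*e^*\colon H^4(V_4,\bZ)\to H^2(G_1,\bZ)$. The class
$\alpha(\gamma)$ has degree $d_1(\gamma)$ on the fibres of $\pi$. If
$d_1(\gamma)=0$, the Leray sequence shows that $\alpha(\gamma)=\pi^*\phi(\gamma)$
for a unique $\phi(\gamma)\in H^2(S_1,\bZ)$. By the projection formula,
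$\phi(h_1^2)=0$ and $\phi(h_1h_2)=H_1$. Every element of $\Lambda_1$ has a
representative with $d_1=0$, unique up to multiples of $h_1^2$. We obtain a
morphism of Hodge structures $\phi\colon\Lambda_1\to H^2(S_1,\bZ)$.

Let $\gamma\in L$ and $s=\phi(\gamma)$. By Lemma \ref{lem:lefschetz} and
Poincar\'e duality, $\gamma h_1=\gamma h_2=0$. The first relation gives
$\pi^*(sH_1)=\nu_*e^*(\gamma h_1)=0$, so $s\cdot H_1=0$. The second gives
$\xi\, e^*\gamma=0$. The class $e^*\gamma-\xi\,r^*s$ is killed by $\nu_*$, so it
is pulled back from the threefold $G_1$ and its square vanishes:
\[
0=(e^*\gamma-\xi\,r^*s)^2=2\gamma^2+2s^2 .
\]
Thus $\phi$ preserves the form on $\bZ H\oplus L$, and hence on $\Lambda_1$. Now
$\bZ H\oplus L$ has rank $22$ and discriminant $16$, and its index in $\Lambda_1$
is $4$ by \eqref{eq:index}. So $\Lambda_1$ is unimodular of rank $22$, and $\phi$
is bijective.

As $\phi$ is bijective and $d_1$ is onto, $\alpha$ is onto with kernel
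$\bZ h_1^2$. It therefore maps the Hodge classes of $H^4(V_4,\bZ)$ onto the
classes of line bundles on $G_1$. This proves the last assertion.
\end{proof}

We now identify $H^2(S_i,\bZ)$ with $\Lambda_i$. By \eqref{eq:form}, if $d_1(u)$
and $d_2(u)$ are both odd, then
\begin{equation}\label{eq:parity}
2(u,\gamma)\equiv d_1(\gamma)+d_2(\gamma)\pmod 2
\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

\begin{lem}\label{lem:picard}
Assume that $\beta_1=\beta_2=0$ and that $S_1$ has Picard rank $2$. Inside
$\Gamma$, the two surfaces have the same transcendental lattice $T$ and the same
Picard lattice
\[
N=\bZ H\oplus\bZ v,\qquad v\in L,\quad (v,v)=-2n<0 .
\]
The Hodge classes of $\Gamma$ outside $N$ are the classes $\frac12(aH+bv)$ with
$b$ odd and $a\equiv n\pmod 2$. They have $d_1$ and $d_2$ odd.
\end{lem}

\begin{proof}
The Hodge classes of $\Gamma$ form a group $\bZ H\oplus\bZ u$, and we may assume
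that $\epsilon=(H,u)$ is $0$ or $1$. By Proposition \ref{prop:lattice}, $d_1(u)$
and $d_2(u)$ are odd. So both Picard lattices are generated by $H$ and
$v=2u-\epsilon H$. The class $v$ is orthogonal to $H$. It lies in $L$ by
\eqref{eq:index}, and its square is negative by the Hodge index theorem. The
number $(u,u)=(\epsilon-n)/2$ is an integer by \eqref{eq:parity}, so
$\epsilon\equiv n\pmod2$. This gives the description of the coset $u+N$. Finally,
by \eqref{eq:parity} a class orthogonal to $u$ lies in $\Lambda_1$ if and only if
it lies in $\Lambda_2$, so $T_{S_1}=T_{S_2}$.
\end{proof}

The following lemma is needed only for the polarized statement. It is an instance
of the relation between $\Pic(S_1)$ and the $2$-torsion of $\Pic(C_1)$ studied in
\cite{IOOV}.

\begin{lem}\label{lem:not2}
In Lemma \ref{lem:picard} we have $n\neq2$.
\end{lem}

\begin{proof}
The involution $\iota\colon w\mapsto-w$ acts compatibly on $V_4$, $I$ and $G_1$.
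It acts as $1$ on $M$ and as $-1$ on $L$. If $\gamma\in H^4(V_4,\bZ)$ represents
the class $u$ above, then $\gamma-\iota^*\gamma=v$. Hence
$\pi^*v=\alpha(\gamma)-\iota^*\alpha(\gamma)$ in
$\Pic(G_1)\subset H^2(G_1,\bZ)$. The curve $\widetilde C_1\subset G_1$ of lines
contained in $\{w=0\}$ is fixed pointwise by $\iota$, so $\pi^*v$ is trivial on
it. Viewing $C_1$ as the ramification curve in $S_1$, we conclude that
$v|_{C_1}$ is either trivial or $\eta$.

Suppose that $n=2$. Then $H+v$ has square $-2$ and degree $2$, so it is the class
of an effective divisor $R$. All curves on $S_1$ have even degree, so $R$ and the
members of $|H|$ are integral. Since $\eta(1)$ has no sections,
$\sO_{C_1}(R)\cong\sO_{C_1}(1)$. Therefore $R$ and some $R'\in|H|$ cut out the
same divisor of degree $6$ on $C_1$. As $R\ne R'$, we get $6\le R\cdot R'=2$,
which is absurd.
\end{proof}

We can now prove the corrected form of Statement \ref{st:KKM}.

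\begin{thm}\label{thm:main}
Let $V_4$ be a very general member of an $18$-dimensional family of Verra
fourfolds with $\beta_1=\beta_2=0$. Then
$\Pic(S_1)\cong\Pic(S_2)\cong\langle2\rangle\oplus\langle-2n\rangle$ for some
positive integer $n$, and:
\begin{enumerate}
\item the polarized surfaces $(S_1,H_1)$ and $(S_2,H_2)$ are not isomorphic;
\item $S_1\cong S_2$ if and only if $a^2-nb^2=\pm2$ for some integers $a,b$.
\end{enumerate}
\end{thm}

\begin{proof}
A Hodge class with $d_1$ odd is not proportional to $H$. So by Proposition
\ref{prop:lattice} the Picard rank of $S_1$ is at least $2$ throughout the
family, and Lemmas \ref{lem:general} and \ref{lem:picard} apply.

Suppose that $a^2-nb^2=\pm2$. Reducing modulo $4$ shows that $b$ is odd, and then
$a\equiv n\pmod2$. So $u=\frac12(aH+bv)$ is a Hodge class of $\Gamma$ with $d_1$
and $d_2$ odd and $(u,u)=\pm1$. By \eqref{eq:parity}, the reflection
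\[
\gamma\longmapsto\gamma\mp2(u,\gamma)\,u
\]
preserves $\Gamma$ and exchanges the parities of $d_1$ and $d_2$. It is thus a
Hodge isometry $\Lambda_1\to\Lambda_2$, and $S_1\cong S_2$ by the Torelli
theorem.

Conversely, an isomorphism of the surfaces gives a Hodge isometry
$g\colon\Lambda_1\to\Lambda_2$. By Lemma \ref{lem:general} we may change its sign
so that $g$ is the identity on $T$. As $N$ is primitive in the unimodular lattice
$\Lambda_1$, there is $\gamma\in\Lambda_1$ with $(\gamma,H)=0$ and
$(\gamma,v)=1$. Applying \eqref{eq:parity} to $u=\frac12(nH+v)$ shows that
$\gamma\notin\Lambda_2$. The vector $\gamma+v/2n$ lies in $T_\bQ$ and is fixed by
$g$, so
\[
\frac{v-g(v)}{2n}=g(\gamma)-\gamma .
\]
This is a Hodge class of $\Gamma$ outside $\Lambda_2$. It therefore equals
$\frac12(mH+kv)$ for integers $m,k$ with $k$ odd. Then $g(v)=(1-nk)v-nmH$, and
the condition $(g(v),g(v))=-2n$ reads
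\[
m^2=k(nk-2).
\]
The two factors are coprime because $k$ is odd. Hence $k=\pm b^2$ and
$nk-2=\pm a^2$ with the same sign, and $a^2-nb^2=\mp2$. This proves (2).

If the isomorphism respects the polarizations, then $g(v)$ is orthogonal to $H$,
so $m=0$ and $nk=2$. As $k$ is odd we get $n=2$, against Lemma \ref{lem:not2}.
This proves (1).
\end{proof}

\section{Two kinds of families of Verra fourfolds}\label{sec:families}

\textbf{A family with isomorphic K3 surfaces.} Let $\Delta$ be the diagonal of
$\bP^2\times\bP^2$. The family $\sF$ of \cite[Section 4]{KKM} consists of the
forms $F\in\cU$ such that $F(x,x)$ is the square of a quadratic form. We write
them as
\[
F=q(x,y)^2+F',\qquad q\text{ symmetric bilinear},\quad F'\in H^0(\sI_\Delta(2,2)).
\]
The first sentence of the next proposition is due to \cite{KKM}, and we include a
proof without a computer. The second contradicts Statement \ref{st:KKM} and
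\cite[Proposition 4.1]{KKM}. Its proof does not use Section \ref{sec:main}.

\begin{prop}\label{prop:counter}
The family $\sF$ is non-empty, has dimension $18$, and has $\beta_1=\beta_2=0$.
For its general member, $S_1\cong S_2$.
\end{prop}

\begin{proof}
\emph{Smoothness.} Fix a non-degenerate $q$, and take $F$ general in the span of
$q^2$ and $H^0(\sI_\Delta(2,2))$. Since $\sI_\Delta(2,2)$ is globally generated,
the base locus is the conic $Z=\{q(x,x)=0\}\subset\Delta$, and $V_3$ is smooth
away from $Z$ by Bertini's theorem. Along $Z$, the differential $dF$ is a general
member of a space of sections generating the rank two bundle
$N_\Delta^\vee(2,2)|_Z=\Omega_{\bP^2}(4)|_Z$. So it has no zeros, and $V_3$ is
smooth. For fixed $x$ and varying $F$, the form $F(x,\cdot)$ runs over all
quadratic forms if $x\notin Z$, and over those vanishing at $x$ if $x\in Z$. In
both spaces the forms of rank at most $1$ have codimension $3$, so a general $F$
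avoids them for every $x$. By \eqref{eq:smooth} and symmetry, $F\in\cU$.

\emph{Brauer classes.} The surface $\{y=x,\ w=q(x,x)\}$ is a section of both
$p_i$. On a smooth fibre it selects a line in each ruling. So $G_i\to S_i$ has a
rational section, and $\beta_i=0$.

\emph{Dimension.} Consider the map $(A,q,F')\mapsto F(x,Ay)$, with
$A\in\mathrm{SL}_3$, at $A=1$ and at a form $F$ as above. The variations of $q$
and $F'$ span the $27$-dimensional space of forms vanishing on $Z$. The variation
along a vector field $\theta\in\mathfrak{sl}_3=H^0(T_{\bP^2})$ restricts on $Z$
to $dF(\theta)$. The kernel of the surjection
$dF\colon T_{\bP^2}|_Z\to\sO_{\bP^2}(4)|_Z$ is a line bundle of degree $6-8<0$,
and no non-zero vector field vanishes along $Z$. So our map has rank $27+8=35$.
By Lemma \ref{lem:finite}, the sextics $\det Q$ fill a set of dimension $35-8=27$.
This set is $\mathrm{GL}_3$-invariant, so it has $27-9=18$ moduli.

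\emph{The isomorphism.} Let $\Phi\subset\bP^2\times\check\bP^2$ be the threefold
of pairs $(x,\ell)$ with $x\in\ell$. Consider the divisors
\[
D_1=\{(x,\ell): F(x,\cdot)|_\ell\text{ is degenerate}\},\qquad
D_2=\{(x,\ell): F(\cdot,x)|_\ell\text{ is degenerate}\}.
\]
Over the function field of $\bP^2$, complete $x$ to a basis $x,e_1,e_2$ in which
$Q(x)$ is diagonal, with entries $q(x,x)^2,c_1,c_2$. The line through $x$ and
$t_1e_1+t_2e_2$ gives a point of $D_1$ exactly when $c_1t_1^2+c_2t_2^2=0$, and
$c_1c_2$ equals $\det Q$ up to squares. So $D_1$ has exactly one component $D_1'$
dominating $\bP^2$, and $D_1'$ is birational to $S_1$. In the same way we get
$D_2'\subset D_2$, birational to $S_2$. Both projections of $\Phi$ are
$\bP^1$-bundles, so an irreducible surface in $\Phi$ which fails to dominate one
of the planes is ruled. Hence $D_i'$ is the only component of $D_i$ which is not
ruled, and it dominates $\check\bP^2$.

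Let $\ell$ be a general line, and let $[x,y]$ be a non-zero alternating form on
the underlying two-dimensional vector space. As $F'$ vanishes on the diagonal,
\[
F|_{\ell\times\ell}=q(x,y)^2+[x,y]\,c(x,y)+\lambda\,[x,y]^2
\]
for a symmetric bilinear form $c$ and a constant $\lambda$. Every $c$ occurs for
some $F'$. So for general $F$ and $\ell$, the operator $(q|_\ell)^{-1}c$ has two
distinct eigenvalues. Let $\tau_\ell$ act as $1$ on one eigenline and as $-1$ on
the other. It is proportional to the traceless part of the operator, so as an
automorphism of $\ell$ it depends rationally on $\ell$. It preserves $q|_\ell$
and $c$, and it changes the sign of $[x,y]$. Therefore
\[
F(\tau_\ell y,\tau_\ell x)=F(x,y)\qquad\text{for }x,y\in\ell .
\]
Over a dense open subset of $\check\bP^2$, the map
$(x,\ell)\mapsto(\tau_\ell x,\ell)$ is thus an automorphism of $\Phi$ carrying
$D_1$ to $D_2$, and hence $D_1'$ to $D_2'$. So $S_1$ and $S_2$ are birational,
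and birational K3 surfaces are isomorphic.
\end{proof}

\textbf{Families with non-isomorphic K3 surfaces.} Since $\sF$ does not answer
the question of \cite{KS}, other families are needed. We obtain them by the
standard density argument for Noether--Lefschetz loci, which was used for quadric
fibrations with a class of odd degree in \cite{HPT}.

\begin{prop}\label{prop:exist}
There are infinitely many $18$-dimensional families, closed in $\cU$, with
$\beta_1=\beta_2=0$ and $5\mid n$. For a very general member of each of them,
\[
S_1\not\cong S_2,\qquad \bD^b(S_1)\simeq\bD^b(S_2),\qquad
[S_1]\neq[S_2],\qquad \bigl([S_1]-[S_2]\bigr)\bL=0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:finite}, every non-empty open subset of $\cU$ contains a ball
$B$ on which the period map of $(S_1,H_1)$ is a submersion. Trivialize $\Gamma$
over $B$. The periods then form an open subset $B'$ of the quadric in
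$\bP(L_\bC)$. A real hyperplane through a period is transverse to this quadric
there. So the non-zero vectors $z\in L_\bR$ such that $z^\perp$ meets $B'$ form a
non-empty open cone.

Choose $\gamma_0\in\Gamma$ with $d_0=0$ and $d_1,d_2$ odd. Then $2\gamma_0\in L$
by \eqref{eq:index}. The quadratic form on $L/5L$ has at least three variables,
so it has a non-zero isotropic vector. After adding an element of $L$ to
$\gamma_0$, we may assume that $2\gamma_0$ reduces to this vector. An open cone
contains arbitrarily large balls, so our cone contains some
$\gamma\in\gamma_0+5L$.

The class $\gamma$ is a Hodge class along a non-empty hypersurface of $B$, whose
periods fill $\gamma^\perp\cap B'$. Loci of Hodge classes are algebraic
\cite{CDK}. So a component of this hypersurface extends to an $18$-dimensional
family, closed in $\cU$, each member of which has a Hodge class with $d_1$ and
$d_2$ odd. By Proposition \ref{prop:lattice}, both Brauer classes vanish on it.
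Such families meet every non-empty open subset of $\cU$, so there are infinitely
many of them.

For a very general member, Lemma \ref{lem:picard} gives $2\gamma=kv$ with
$k\in\bZ$. As $2\gamma$ is non-zero and isotropic in $L/5L$, we have $5\nmid k$
and $5\mid n$. Since $\pm2$ are not squares modulo $5$, Theorem \ref{thm:main}
gives $S_1\not\cong S_2$.

K3 surfaces with Hodge isometric transcendental lattices are $\bD$-equivalent
\cite{Or}, and Lemma \ref{lem:picard} provides the isometry. K3 surfaces with the
same class in $K_0(\Var/\bC)$ are birational \cite[Proposition 2.2]{KS}, hence
isomorphic, so $[S_1]\ne[S_2]$. The last relation is the result of
\cite[Section 2.6.2]{KS} recalled in the introduction.
\end{proof}

\section{Comparison with the original argument and examples}\label{sec:comparison}

The proof of \cite[Theorem 3.5]{KKM} constructs a Hodge isometry
$T_{S_1}\cong T_{S_2}$, extends it to the Picard lattices, and notes that the
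result does not preserve integral cohomology. It treats this extension as the
only one. However, it can be composed with any isometry of $N$, and $N$ has
infinitely many when $n$ is not a square. The reflection in the proof of Theorem
\ref{thm:main} is an extension which does preserve integral cohomology. It does
not fix $H$.

The integer $n$ can be read off from a surface in $V_4$. In the situation of
Lemma \ref{lem:picard}, a Hodge class $\gamma\in H^4(V_4,\bZ)$ satisfies
$2\gamma-d_0H=kv$ in $\Gamma$ for some integer $k$. By \eqref{eq:form},
\begin{equation}\label{eq:n}
k^2n=2\gamma^2-2d_1d_2-d_0^2 .
\end{equation}
For $\sF$, let $\gamma$ be the class of the section over $\Delta$. Its degrees
are all $1$. View $V_4$ as a divisor in the total space of $\sO(1,1)$, and let
$h$ be the class of a line in the section. The normal bundle of the section has
Chern class
\[
(1+h)^3(1+2h)/(1+4h)=1+h+5h^2 .
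\]
So $\gamma^2=5$ and $n=7$. Since $3^2-7\cdot1^2=2$, Theorem \ref{thm:main} gives
a second proof that $S_1\cong S_2$ for a very general member of $\sF$.

Staglian\`o \cite[Theorem 1]{Sta} constructs, with computer assistance,
$18$-dimensional families of Verra fourfolds containing a surface for which the
right hand side of \eqref{eq:n} takes each of the values $4,\dots,17$. His marked
discriminant is four times this number. If $d_i$ is even for $i=1$ or $2$, the
number is $0$ or $1$ modulo $4$, because $\Lambda_i$ is an even lattice; this
holds for every smooth $V_4$ by deformation. For the values $10$ and $15$ both
degrees are therefore odd, and in that case \cite[Section 5]{Sta} verifies that
both sextics are smooth. These values are squarefree, so they equal $n$. Granting
those computations, Theorem \ref{thm:main} shows that his families of marked
discriminant $40$ and $60$ are explicit instances of Proposition
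\ref{prop:exist}.

\begin{thebibliography}{IMOU}

\bibitem[Be77]{Be77} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes
interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 309--391.

\bibitem[Be00]{Be00} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan
Math. J. \textbf{48} (2000), 39--64.

\bibitem[BD]{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites
d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{301} (1985), 703--706.

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of
Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[GvG]{GvG} F.~Galluzzi and B.~van Geemen, \emph{Some families of
birational cubic and Verra fourfolds}, arXiv:2611.15908.

\bibitem[vG]{vG} B.~van Geemen, \emph{Some remarks on Brauer groups of K3
surfaces}, Adv. Math. \textbf{197} (2005), 222--247.

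\bibitem[HL]{HL} B.~Hassett and K.-W.~Lai, \emph{Cremona transformations and
derived equivalences of K3 surfaces}, Compos. Math. \textbf{154} (2018).

\bibitem[HPT]{HPT} B.~Hassett, A.~Pirutka and Yu.~Tschinkel, \emph{Stable
rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220}
(2018).

\bibitem[HVV]{HVV} B.~Hassett, A.~V\'arilly-Alvarado and P.~Varilly,
\emph{Transcendental obstructions to weak approximation on general K3 surfaces},
Adv. Math. \textbf{228} (2011).

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem[IOOV]{IOOV} C.~Ingalls, A.~Obus, E.~Ozman and B.~Viray, \emph{Unramified
Brauer classes on cyclic covers of the projective plane}, arXiv:1310.8005.

\bibitem[IMOU]{IMOU} A.~Ito, M.~Miura, S.~Okawa and K.~Ueda, \emph{Derived
equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree
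$12$ and abelian varieties}, Selecta Math. \textbf{26} (2020).

\bibitem[JMM]{JMM} A.~Jacovskis, R.~Meinsma and R.~Moschetti, \emph{The Verra
involution on special cubic fourfolds}, arXiv:2610.32952.

\bibitem[KKM]{KKM} G.~Kapustka, M.~Kapustka and R.~Moschetti, \emph{Equivalence
of K3 surfaces from Verra threefolds}, Kyoto J. Math. \textbf{60} (2020).
Statements and numbering refer to arXiv:1712.06958.

\bibitem[KS]{KS} A.~Kuznetsov and E.~Shinder, \emph{Grothendieck ring of
varieties, D- and L-equivalence, and families of quadrics}, Selecta Math.
\textbf{24} (2018); arXiv:1612.07193.

\bibitem[Las]{Las} Y.~Laszlo, \emph{Th\'eor\`eme de Torelli g\'en\'erique pour
les intersections compl\`etes de trois quadriques de dimension paire}, Invent.
Math. \textbf{98} (1989), 247--264.

\bibitem[MN]{MN} C.~Madonna and V.~V.~Nikulin, \emph{On a classical
correspondence between K3 surfaces}, Proc. Steklov Inst. Math. \textbf{241}
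(2003); arXiv:math/0206158.

\bibitem[Or]{Or} D.~Orlov, \emph{Equivalences of derived categories and K3
surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem[Sta]{Sta} G.~Staglian\`o, \emph{Rational surfaces in Verra fourfolds and
their associated K3 surfaces}, arXiv:2612.19960.

\bibitem[Voi]{Voi} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de
$\bP^5$}, Invent. Math. \textbf{86} (1986), 577--601.

\end{thebibliography}
\end{document}
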